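\documentclass[10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[A short proof of stability for optical solitons]{A Short Proof of Orbital Stability for Optical Solitons in 2d}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moroni proved that the ground states of a Schr\"odinger--Poisson system for light beams in nematic liquid crystals are orbitally stable for almost every value of the charge. We give a short variational proof, which needs no spectral analysis and shows that the exceptional charges are at most countable. Compactness of minimizing sequences follows from the Cauchy--Schwarz inequality for one nonnegative quadratic form.
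\end{abstract}

\maketitle

\section*{Introduction}

A laser beam in a nematic liquid crystal rotates the molecules of the medium, and the resulting change of refractive index focuses the beam. When focusing balances diffraction, the beam travels with a fixed profile. See \cite{PA} for the physics of these optical solitons.

We consider the model
\begin{align}
 i\partial_z u+\tfrac12\Delta u+u\sin(2\theta)&=0, \label{ev1}\\
 -\lambda\Delta\theta+q\sin(2\theta)&=2|u|^2\cos(2\theta). \label{ev2}
\end{align}
Here $\lambda,q>0$ are constants, $z$ is the propagation variable and $\Delta$ acts on $x\in\R^2$. The amplitude $u$ is complex and the director angle $\theta$ is real. Borgna, Panayotaros, Rial and S\'anchez de la Vega \cite{BPRS} solved the Cauchy problem and studied the minimization of the energy
\[
 E(u,\theta):=\frac14\int_{\R^2}|\nabla u|^2+\lambda|\nabla\theta|^2-2|u|^2\sin(2\theta)+q\big(1-\cos(2\theta)\big)\,dx
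\]
at fixed charge $a>0$:
\[
 J_a:=\inf_{S_a}E,\qquad S_a:=\big\{(u,\theta)\in H^1\times H^1 \ \big|\ \|u\|_{L^2}^2=a\big\}.
\]
A minimizer $(v,\phi)$ is called a \emph{ground state} over $S_a$; by \cite{BPRS}, one exists for all $a$ above a threshold. It solves
\begin{align}
 -\Delta v+2\sigma v&=2v\sin(2\phi), \label{st1}\\
 -\lambda\Delta\phi+q\sin(2\phi)&=2|v|^2\cos(2\phi) \label{st2}
\end{align}
for a real number $\sigma$, its \emph{frequency}, so that $(e^{i\sigma z}v,\phi)$ solves \eqref{ev1}--\eqref{ev2}.

\medskip
There are two classical ways to prove that such a wave is stable. That of Cazenave and Lions \cite{CL} uses compactness of minimizing sequences, and gives stability of the set of all ground states over $S_a$. It was applied by Panayotaros and Marchant \cite{PM} to a medium with linear response, and by Moroni \cite{Mor} to \eqref{ev1}--\eqref{ev2}. That of Weinstein \cite{W} and of Grillakis, Shatah and Strauss \cite{GSS} uses coercivity of the second derivative of the action. Moroni follows it for the main theorem of \cite{Mor}, which concerns a finer notion of stability: the solution must stay near radial profiles having the frequency of the unperturbed wave.

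\begin{definition}[\cite{Mor}]\label{def}
Let $(v,\phi)$ be a ground state with frequency $\sigma$. Denote by $\mathcal M^\sigma$ the set of radial solutions $(w,\psi)\in H^1\times H^1$ of \eqref{st1}--\eqref{st2}, for this $\sigma$, such that
\[
 2E(w,\psi)+\sigma\|w\|_{L^2}^2=2E(v,\phi)+\sigma\|v\|_{L^2}^2 .
\]
Then $(v,\phi)$ is \emph{orbitally stable} if to each $\varepsilon>0$ there corresponds $\delta>0$ such that, whenever $\|u_0-v\|_{H^1}\le\delta$, the solution $(u,\theta)$ of \eqref{ev1}--\eqref{ev2} with datum $u_0$ satisfies
\begin{equation}\label{dist}
 \sup_{z\in\R}\ \inf_{\substack{y\in\R^2,\ \alpha\in\R\\ (w,\psi)\in\mathcal M^\sigma}}
 \big\|(u,\theta)(z)-\big(e^{i\alpha}w(\cdot-y),\psi(\cdot-y)\big)\big\|_{H^1\times H^1}<\varepsilon .
\end{equation}
\end{definition}

Moroni's theorem asserts orbital stability for almost every charge. We prove it in a slightly stronger form.

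\begin{theorem}\label{main}
Let $a_0\ge0$, and suppose that $S_a$ carries a ground state for each $a>a_0$. Then, for all $a>a_0$ outside an at most countable set, every ground state over $S_a$ is orbitally stable.
\end{theorem}

The proof in \cite{Mor} studies the kernel of the linearized operator and the structure of $\mathcal M^\sigma$, and then a coercivity bound uniform over that set. Our point is that the Cazenave--Lions argument already gives the theorem. It suffices to know that minimizing sequences are compact, that their limits are radial up to translation and phase, and that, with countably many exceptions, the charge determines the frequency.

We prove these three facts directly. For compactness we use that $E$ is quadratic in $u$ when $\theta$ is frozen, so that the inequality $E\ge J_a$ says that a certain quadratic form is nonnegative. The same point of view is familiar from the optimization of the lowest Schr\"odinger eigenvalue over potentials, see \cite{CFL}. Here the Cauchy--Schwarz inequality for that form turns any nonzero weak limit into a strong one. This replaces the splitting, cut-off and subadditivity arguments used for compactness in \cite{Mor}. From the method of Lions \cite{Lio} we keep only the estimate that excludes vanishing.

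The other ingredients adapt known ideas. For symmetry we combine polarization with the strong maximum principle, as in \cite{BWW,VW}, and we reflect across lines that bisect the charge, as in \cite{Lop,Mar}. That a Lagrange multiplier is determined by the constraint outside a countable set is a concavity argument; it is used by Lenzmann \cite{Len}, following Lieb and Yau \cite{LY}, and is discussed in \cite{DST}. For the present system, the comparison \eqref{tangent} and the minimality of the angle in Lemma \ref{angle} appear in \cite[Section 1]{Mor}, and the reduction to angles in $[0,\pi/4]$ comes from \cite{BPRS}.

We do not recover the coercivity bound of \cite{Mor}, and we do not decide whether exceptional charges exist. For a linear response in three dimensions there are none, by a recent uniqueness theorem of Lv and Zhang \cite{LZ}.

\medskip
Section \ref{pre} recalls the Cauchy theory and contains three elementary lemmas on the angle and the frequency. Theorem \ref{main} is proved in Section \ref{stab}.

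\section{Preliminaries}\label{pre}

Integrals and function spaces are over $\R^2$ unless otherwise indicated, and equations are meant weakly. We set
\[
 \A:=\{\theta\in H^1 \mid 0\le\theta\le\pi/4\},\qquad
 E^+(\theta):=E(0,\theta)=\frac14\int\lambda|\nabla\theta|^2+2q\sin^2\theta .
\]
Since $H^1\subset L^4$, the energy is continuous on $H^1\times H^1$. Moreover $-a/2\le J_a\le0$: for the first inequality use $\sin(2\theta)\le1$, and for the second test with $(tu(t\,\cdot),0)$ and let $t\to0$.

The only result on the system that we quote is the existence of the flow, which Definition \ref{def} presupposes.

\begin{theorem}[{\cite[Theorems 4.1 and 4.2]{BPRS}}]\label{cauchy}
Each $u_0\in H^1$ is the datum of a unique solution $(u,\theta)\in C(\R;H^1)\times L^\infty(\R;H^2)$ of \eqref{ev1}--\eqref{ev2} with $0\le\theta\le\pi/4$ and $\nabla u\in L^4_{loc}(\R;L^4)$. Along it, $E(u,\theta)$ and $\|u\|_{L^2}$ do not depend on $z$.
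\end{theorem}

We also use the strong maximum principle \cite[Theorem 8.19]{GT} in the following form. Let $\Omega$ be open and connected, and let $c\ge0$ be a constant. If $g\in H^1(\Omega)$ is continuous and nonnegative and $-\Delta g+cg\ge0$, then either $g>0$ everywhere or $g\equiv0$.

The first lemma controls the energy of a perturbed datum.

\begin{lemma}\label{angle}
If $u\in H^1$ and $\theta\in\A$ satisfy \eqref{ev2}, then $E(u,\theta)\le E(u,\phi)$ for every $\phi\in H^1$.
\end{lemma}

\begin{proof}
Replacing $\phi$ by $\operatorname{dist}(\phi,\frac\pi2\mathbb Z)$ increases neither $|\phi|$ nor $|\nabla\phi|$, and turns $\sin(2\phi)$ and $\cos(2\phi)$ into their absolute values. So we may assume $\phi\in\A$. The functions $-\sin(2t)$ and $-\cos(2t)$ are convex on $[0,\pi/4]$, whence
\[
 E(u,\phi)-E(u,\theta)\ge\frac12\int\lambda\nabla\theta\cdot\nabla(\phi-\theta)+\big(q\sin(2\theta)-2|u|^2\cos(2\theta)\big)(\phi-\theta).
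\]
The right hand side vanishes by \eqref{ev2}.
\end{proof}

We now introduce the quadratic form. For a fixed charge $a>0$ and any $\theta\in H^1$, define
\[
 \sigma_a(\theta):=\frac2a\big(E^+(\theta)-J_a\big),\qquad
 B_\theta(u,w):=\operatorname{Re}\int\nabla u\cdot\nabla\bar w+2\big(\sigma_a(\theta)-\sin(2\theta)\big)u\bar w .
\]
By these definitions, for every $u\in H^1$,
\begin{equation}\label{identity}
 B_\theta(u,u)=4\big(E(u,\theta)-J_a\big)+2\sigma_a(\theta)\big(\|u\|_{L^2}^2-a\big).
\end{equation}

\begin{lemma}\label{form}
For all $\theta,u,w\in H^1$,
\begin{equation}\label{cs}
 B_\theta(u,u)\ge0,\qquad B_\theta(u,w)^2\le B_\theta(u,u)\,B_\theta(w,w).
\end{equation}
A ground state $(v,\phi)$ over $S_a$ solves \eqref{st1}--\eqref{st2} with $\sigma=\sigma_a(\phi)>0$.
\end{lemma}

\begin{proof}
By \eqref{identity}, $B_\theta(u,u)\ge0$ when $\|u\|_{L^2}^2=a$, and hence for all $u$ by homogeneity. The second inequality is Cauchy--Schwarz. For a ground state $B_\phi(v,v)=0$, so $B_\phi(v,\cdot)=0$, which is \eqref{st1} with $\sigma=\sigma_a(\phi)$. Varying $\phi$ gives \eqref{st2}. Finally $\phi\ne0$, because $E(v,0)>0\ge J_a$. Thus $E^+(\phi)>0$ and $\sigma_a(\phi)>0$.
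\end{proof}

\begin{lemma}\label{freq}
If $S_a$ carries a ground state, then $J_b<0$ for all $b>a$. The set $N$ of charges that carry two ground states with different frequencies is at most countable.
\end{lemma}

\begin{proof}
Let $(v,\phi)$ be a ground state over $S_a$ with frequency $\sigma$, and let $b>0$. For $u=\sqrt{b/a}\,v$ we have $B_\phi(u,u)=0$, so \eqref{identity} gives
\begin{equation}\label{tangent}
 J_b\le E(u,\phi)=J_a-\frac\sigma2(b-a).
\end{equation}
As $J_a\le0<\sigma$, the first claim follows. Now let $\sigma'$ be the frequency of a ground state over $S_b$, with $b>a$. Adding \eqref{tangent} to the same inequality with the two ground states exchanged, we get $\sigma\le\sigma'$. For each $a\in N$, choose a rational number lying strictly between two frequencies of ground states over $S_a$. This defines a strictly increasing map $N\to\mathbb Q$.
\end{proof}

\section{Stability of ground states}\label{stab}

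\subsection{Orbital stability}
The theorem rests on the following description of minimizing sequences.

\begin{proposition}\label{key}
Suppose that $J_a<0$, and let $(u_n,\theta_n)\in H^1\times\A$ satisfy
\begin{equation}\label{minseq}
 \|u_n\|_{L^2}^2\to a,\qquad \limsup_n E(u_n,\theta_n)\le J_a .
\end{equation}
Then there are a real valued radial ground state $(w,\psi)$ over $S_a$, a phase $\alpha\in\R$ and points $y_n\in\R^2$ such that, along a subsequence,
\[
 (u_n,\theta_n)(\cdot+y_n)\to(e^{i\alpha}w,\psi)\quad\text{in }H^1\times H^1 .
\]
\end{proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{main}]
Let $a>a_0$ with $a\notin N$. Lemma \ref{freq}, applied to a charge in $(a_0,a)$, gives $J_a<0$. Suppose that a ground state $(v,\phi)$ over $S_a$, with frequency $\sigma$, is not orbitally stable. Then there are solutions $(u_n,\theta_n)$ with $u_n(0)\to v$ in $H^1$, and points $z_n$ at which the infimum in \eqref{dist} is bounded below by a positive constant. By Theorem \ref{cauchy} and Lemma \ref{angle}, we have $\theta_n(z_n)\in\A$, $\|u_n(z_n)\|_{L^2}^2\to a$ and
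\begin{equation}\label{cons}
 E\big(u_n(z_n),\theta_n(z_n)\big)=E\big(u_n(0),\theta_n(0)\big)\le E\big(u_n(0),\phi\big)\to J_a .
\end{equation}
So Proposition \ref{key} applies to $(u_n,\theta_n)(z_n)$. The radial ground state $(w,\psi)$ that it provides has the same charge and energy as $(v,\phi)$. Since $a\notin N$, it also has the same frequency. Hence $(w,\psi)\in\mathcal M^\sigma$, and this contradicts the choice of $z_n$.
\end{proof}

\begin{remark}
No continuity of $\theta$ in $z$ is needed. If \eqref{ev2}, the conservation of energy and the supremum in \eqref{dist} are read only for almost every $z$, apply Lemma \ref{angle} at admissible values $z\to0$. Since $u_n\in C(\R;H^1)$, the conserved energy is again at most $E(u_n(0),\phi)$, as in \eqref{cons}.
\end{remark}

\subsection{Compactness and symmetry}
Proposition \ref{key} is the combination of the next two lemmas.

\begin{lemma}\label{compact}
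Under the hypotheses of Proposition \ref{key}, a subsequence of $(u_n,\theta_n)$ converges in $H^1\times H^1$, after translations, to a ground state $(w,\psi)$ over $S_a$ with $\psi\in\A$.
\end{lemma}

\begin{proof}
\emph{A nonzero weak limit.} We have
\begin{equation}\label{sine}
 |t-t'|\le\sqrt2\,|\sin t-\sin t'|\qquad\text{for }t,t'\in[0,\pi/4].
\end{equation}
In particular $\theta_n^2\le2\sin^2\theta_n$, so
\[
 \|\nabla u_n\|_{L^2}^2+\lambda\|\nabla\theta_n\|_{L^2}^2+q\|\theta_n\|_{L^2}^2\le4E(u_n,\theta_n)+2\|u_n\|_{L^2}^2 ,
\]
and the sequence is bounded in $H^1\times H^1$. Tile the plane by unit squares $Q$. By the H\"older and Sobolev inequalities on each square,
\[
 -E(u_n,\theta_n)\le\int|u_n|^2\theta_n
 \le C\sum_Q\|u_n\|_{L^2(Q)}\|u_n\|_{H^1(Q)}\|\theta_n\|_{H^1(Q)}
 \le C'\sup_Q\|u_n\|_{L^2(Q)} .
\]
Since $J_a<0$, for large $n$ we can translate so that $\|u_n\|_{L^2((0,1)^2)}\ge c>0$. By Rellich's theorem, a subsequence of $(u_n,\theta_n)$ converges weakly in $H^1\times H^1$ and almost everywhere to some $(w,\psi)$ with $w\ne0$ and $\psi\in\A$. We may also assume that
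\[
 \sigma_a(\theta_n)\to s,\qquad\text{where } s\ge-2J_a/a>0 .
\]

\emph{Convergence of the angle.} By \eqref{identity}, \eqref{cs} and \eqref{minseq}, $B_{\theta_n}(u_n,u_n)\to0$. As $B_{\theta_n}(w,w)$ is bounded, \eqref{cs} gives $B_{\theta_n}(u_n,w)\to0$. By dominated convergence $w\sin(2\theta_n)\to w\sin(2\psi)$ in $L^2$, so in the limit
\begin{equation}\label{limit}
 \int|\nabla w|^2+2s|w|^2=2\int|w|^2\sin(2\psi).
\end{equation}
Therefore
\[
 0\le B_\psi(w,w)=2\big(\sigma_a(\psi)-s\big)\|w\|_{L^2}^2 .
\]
Since $w\neq0$, this means that $E^+(\psi)\ge\lim_nE^+(\theta_n)$. Now $4E^+(\theta_n)$ is the squared $L^2$ norm of $(\sqrt\lambda\,\nabla\theta_n,\sqrt{2q}\,\sin\theta_n)$, which converges weakly to $(\sqrt\lambda\,\nabla\psi,\sqrt{2q}\,\sin\psi)$. No norm is lost in the limit, so the convergence is strong. By \eqref{sine}, $\theta_n\to\psi$ in $H^1$.

\emph{Convergence of the amplitude.} We now have $\sin(2\theta_n)\to\sin(2\psi)$ in $L^2$. Also $|u_n|^2\rightharpoonup|w|^2$ in $L^2$, being bounded there and convergent almost everywhere. From $B_{\theta_n}(u_n,u_n)\to0$ and \eqref{limit} we obtain
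\[
 \lim_n\int|\nabla u_n|^2+2s|u_n|^2=2\int|w|^2\sin(2\psi)=\int|\nabla w|^2+2s|w|^2 .
\]
As $s>0$, it follows that $u_n\to w$ in $H^1$. Thus $(w,\psi)\in S_a$, and $E(w,\psi)\le J_a$ by continuity.
\end{proof}

\begin{lemma}\label{radial}
Let $(w,\psi)$ be a ground state over $S_a$ with $\psi\in\A$. After a translation and a constant change of phase, $w$ is positive and both $w$ and $\psi$ are radial.
\end{lemma}

\begin{proof}
\emph{Positivity.} Put $\sigma=\sigma_a(\psi)>0$. By \eqref{st1}, $w$ belongs to $H^2$, so it is continuous. Since $|\nabla|w||\le|\nabla w|$, the pair $(|w|,\psi)$ is also a ground state, and $|\nabla|w||=|\nabla w|$ almost everywhere. Equation \eqref{st1} for this pair and the strong maximum principle give $|w|>0$. Then $\omega:=w/|w|\in H^1_{loc}$ satisfies $|\nabla w|^2=|\nabla|w||^2+|w|^2|\nabla\omega|^2$. Hence $\omega$ is constant, and we may assume $w>0$.

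\emph{Symmetry across a line that bisects the charge.} Let $H$ be an open half-plane with $\int_Hw^2=a/2$, and let $R$ be the reflection across $\partial H$. For a real $f\in H^1$ set
\[
 f_+:=\max(f,f\circ R),\qquad f_-:=\min(f,f\circ R),\qquad
 f^H:=\begin{cases}f_+&\text{in }H,\\ f_-&\text{in }\R^2\setminus H.\end{cases}
\]
The traces of $f_+$ and $f_-$ agree on $\partial H$, so $f^H\in H^1$. On almost every pair of points $\{x,Rx\}$, passing from $f$ to $f^H$ only permutes the two values of $f$ and the two values of $|\nabla f|$. So passing from $(w,\psi)$ to $(w^H,\psi^H)$ preserves the charge, $\int|\nabla w|^2$ and $E^+(\psi)$. It does not decrease $\int w^2\sin(2\psi)$, because on each pair it places the larger values of $w^2$ and of $\sin(2\psi)$ at the same point.

Thus $(w^H,\psi^H)$ is a ground state, with frequency $\sigma_a(\psi^H)=\sigma$. Subtracting from its equation \eqref{st1} the reflected equation, we find
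\begin{equation}\label{diff}
 (-\Delta+2\sigma)(w_+-w_-)=2w_+\sin(2\psi_+)-2w_-\sin(2\psi_-)\ge0\qquad\text{in }H .
\end{equation}
The continuous function $w_+-w_-=|w-w\circ R|$ has a zero in $H$, since $\int_Hw^2=\int_H(w\circ R)^2$. By the strong maximum principle it vanishes identically. As $w>0$, \eqref{diff} then forces $\psi_+=\psi_-$. So $w$ and $\psi$ are invariant under $R$.

\emph{Radial symmetry.} Choose a horizontal and a vertical line that bisect the charge, and move the origin to their intersection. By the previous step $w(-x)=w(x)$, so every line through the origin bisects the charge. Hence $w$ and $\psi$ are invariant under all reflections that fix the origin, that is, they are radial.
\end{proof}

This proves Proposition \ref{key}, and completes the proof of Theorem \ref{main}.

\end{document}
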